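\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\ev}[1]{\langle #1\rangle}

\title{Duality of Orthogonal and Symplectic Tensor Models\\ by Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gurau and Keppler expanded the free energy and the two-point function of quartic tensor models with $O(N)$ and $Sp(N)$ symmetry in rooted multi-ribbon graphs. In each term, exchanging the two groups changes $N$ into $-N$. We give a short proof of their theorem, including its combinatorial weights. All signs are settled by contracting a single pair of tensors. This gives a Dyson--Schwinger equation whose iteration lists the rooted connected graphs directly.
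\end{abstract}

\tableofcontents

\section{Introduction and Conclusion}

Many formulas for the orthogonal group $O(N)$ turn into formulas for the symplectic group $Sp(N)$ when $N$ is replaced by $-N$. This happens in gauge theory \cite{Mkrtchian}, in representation theory \cite{CK} and for Gaussian matrix ensembles \cite{MW,BP}.

Gurau and Keppler \cite{GK} established the duality for quartic tensor models of any order. Their proof passes to intermediate fields, computes the sign of a ribbon graph by reducing it to a canonical form as in the classification of surfaces, and obtains the weights from the stabilizers of a group that twists edges. Keppler and Muller \cite{KM} gave a more direct proof of the duality, valid for all polynomial interactions and later extended to tensors with symmetries \cite{KKMT}. They apply Wick's theorem with signs, sort the faces of each directed Feynman graph into even and odd ones, and show that the signs of the pairings account for the even faces and the index contractions for the odd ones. They do not derive the rooted multi-ribbon expansion of \cite{GK} or its weights.

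\paragraph{Main result.}
We consider tensors $T^A$, $A=(a_1,\dots,a_D)$, without index symmetries. The index of \emph{color} $c$ takes $N_c$ values and has a parity $|c|\in\{0,1\}$. It is contracted with $g^c=\delta$ if $|c|=0$, and with the standard symplectic form $g^c=\omega$ if $|c|=1$. The corresponding symmetry groups are $O(N_c)$ and $Sp(N_c)$. We set:
\[
n_c=(-1)^{|c|}N_c\;,\qquad \epsilon=(-1)^{\sum_c|c|}\;,\qquad g_{AB}=\prod_{c=1}^D g^c_{a_cb_c}\;.
\]
The components satisfy $T^AT^B=\epsilon\,T^BT^A$. Repeated tensor indices are summed, and upper indices on $g$ denote the inverse matrix.

\begin{definition}
The real quartic graded tensor model has the action:
\[
S[T]=\frac12\,T^Ag_{AB}T^B+U(T)\;,\qquad U(T)=\sum_{q\in\Q}\frac{\lambda_q}{4}\,I_q(T)\;,
\]
where the $I_q$ are the quartic trace invariants of Sec.~\ref{sec:inv}. With $\ev{\cdot}_0$ the normalized Gaussian expectation for the quadratic part, we define the following formal power series in the $\lambda_q$:
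\[
Z=\ev{e^{-U}}_0\;,\qquad \ev{P}=\frac1Z\ev{e^{-U}P}_0\;,\qquad G_2=\ev{T^Ag_{AB}T^B}\;.
\]
\end{definition}

\begin{theorem}[{\cite[Theorem 1]{GK}}]\label{thm:main}
The free energy and the connected two-point function are the following sums over colored multi-ribbon graphs:
\[
\ln Z=\sum_{\substack{[\G]\ \mathrm{connected,\ rooted}\\ E(\G)>0}}\frac{\A(\G)}{2^{C(\G)+1}\,E(\G)}\;,\qquad
G_2=\sum_{[\G]\ \mathrm{connected,\ rooted}}\frac{\A(\G)}{2^{C(\G)-1}}\;,
\]
where:
\[
\A(\G)=2^{E_\varrho(\G)}\prod_{q\in\Q}(-\lambda_q)^{E_q(\G)}\prod_{c=1}^D\big((-1)^{|c|}N_c\big)^{F_c(\G)}\;.
\]
Here $E_q$ counts the edges of type $q$, $E=\sum_qE_q$, and $F_c$ counts the faces of color $c$. The type $\varrho$ is the double trace, and $C$ counts the components left after deleting the $\varrho$-edges (see Sec.~\ref{sec:graphs}).
\end{theorem}

\begin{proof}
Combine Eqs.~\eqref{eq:rooted}, \eqref{eq:G2} and \eqref{eq:lnZ} below.
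\end{proof}

Neither the graphs nor their weights depend on the parities. Hence each term is unchanged when $O(N_c)\leftrightarrow Sp(N_c)$ is combined with $N_c\leftrightarrow-N_c$. The same follows for $Z$ by exponentiation.

Our proof consists of one integration by parts, which is then iterated. Compared with \cite{GK}, it needs no intermediate field, no topology of surfaces and no stabilizers. Compared with \cite{KM}, it never computes the sign of a complete Wick pairing or the parity of a face. It also needs no theorem relating logarithms to connected graphs, since disconnected graphs never arise, and the same iteration supplies the weights.

Several ingredients are borrowed. The sign convention for general invariants is that of \cite{KM}. The two index identities in Lemma~\ref{lem:contract} are the familiar ones behind the Brauer algebra \cite{Brauer}, and Bryc and Pierce \cite{BP} proved the matrix duality by removing one Wick pair at a time. Proposition~\ref{prop:DSE} is a real, graded version of Gurau's equations for complex tensors \cite{GurauSD}. Reading such equations as Tutte's recursion for rooted maps is standard for matrix models \cite{Eynard,GMS}. The encoding of ribbon graphs by flags is classical \cite{Lins,Tutte}, and the passage between colored graphs and maps in quartic models is reviewed in \cite{Delepouve}. All the statements we need are proved below.

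\paragraph{Conclusion and Outlook.}
We add two comments.
\begin{itemize}
\item Equation \eqref{eq:DSEgen} and its proof hold for interactions of any order. It determines the expectation of every trace invariant, by induction on the order in the couplings and then on the degree of the invariant. As it involves only the $n_c$, the duality of these expectations \cite{KM} is visible before any Feynman graph is drawn.
\item The powers of two in Theorem~\ref{thm:main} have a simple origin. If the $\varrho$-edges are allowed to twist like the other edges, all weights equal one (Proposition~\ref{prop:framed}). Forgetting these twists produces the factor $2^{E_\varrho-C+1}$.
\end{itemize}

\paragraph{Outline of the paper.}
Section~\ref{sec:def} describes the invariants and the graphs, and Sec.~\ref{sec:proof} contains the proof. Appendix~\ref{ap:sym}, which the proof does not use, comments on the rooting convention.

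\section{Definitions}\label{sec:def}

\subsection{Trace Invariants}\label{sec:inv}

A \emph{colored graph} $\cB$ is a finite set of \emph{nodes} with one perfect matching for each color $c=1,\dots,D$. The matched pairs are its \emph{lines}. We keep the words vertex and edge for multi-ribbon graphs.

List the nodes in a word $w_0=v_1\dots v_{2k}$. For each color $c$, direct the lines of color $c$ and write them one after the other. This gives a rearrangement $w_c$ of $w_0$, whose sign we denote by $\sgn(w_0,w_c)$. The \emph{trace invariant} of $\cB$ is:
\begin{equation}\label{eq:inv}
I_\cB=K_\cB(w_0)\;T^{A^{v_1}}\cdots T^{A^{v_{2k}}}\;,\qquad
K_\cB(w_0)=\prod_{c=1}^D\Big(\sgn(w_0,w_c)^{|c|}\prod_{(u,v)\text{ of color }c}g^c_{a^u_ca^v_c}\Big)\;.
\end{equation}
The coefficient $K_\cB(w_0)$ does not depend on the choice of the $w_c$. Indeed, exchanging two lines is an even permutation, and reversing a line produces the factor $(-1)^{|c|}$ twice. Exchanging two adjacent letters of $w_0$ multiplies both $K_\cB$ and the product of tensors by $\epsilon$. Thus $I_\cB$ depends only on the isomorphism class of $\cB$. Concatenating words shows that $K$ is multiplicative under disjoint union. The empty graph has $I=1$.

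The graph with two nodes gives $T^Ag_{AB}T^B$. The set $\Q$ consists of the isomorphism classes of graphs with four nodes. Exactly one of them, $\varrho$, is disconnected. Take $w_0=w_1=1234$. Then $w_c$ can be chosen as $1234$, $1324$ (parallel channel) or $1423$ (cross channel), with signs $+$, $-$, $+$. So the $I_q$ are the quartic invariants of \cite[Sec.~2.1]{GK}, with the same signs.

We will use two elementary facts, valid for any number of colors.
\begin{itemize}
\item[(a)] An automorphism that fixes a node fixes every node of its connected component. This is because a node has only one neighbor of each color.
\item[(b)] The automorphisms of a graph with four nodes act transitively on the nodes. Indeed, the three possible matchings $(12)(34)$, $(13)(24)$, $(14)(23)$ commute as permutations, so each of them is an automorphism.
\end{itemize}

\subsection{Multi-Ribbon Graphs and Flags}\label{sec:graphs}

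\begin{definition}[Multi-Ribbon Graph \cite{GK}]
A \emph{multi-ribbon graph} $\G$ is a finite set of halfedges, paired into edges, with a permutation $\pi$ whose cycles are the vertices. Each edge $e$ carries a set of colors $\mathcal C(e)\subset\{2,\dots,D\}$ and a twist $\tau^c(e)\in\{0,1\}$ for each $c\in\mathcal C(e)$. \emph{Reversing} a vertex inverts its cycle and flips all the twists of an edge once for each end it has at this vertex. Graphs related by reversals are equivalent.
\end{definition}

Take a disc for each vertex and a ribbon for each edge with $c\in\mathcal C(e)$, twisted if $\tau^c(e)=1$. The boundary components of this surface are the \emph{faces of color $c$}. The edges with $\mathcal C(e)=\emptyset$ are the \emph{$\varrho$-edges}. We also admit the graph with one vertex and no edge. It counts as a single rooted graph and has $C=F_c=1$.

\paragraph{Flags.}
A halfedge $h$ has two sides $h^-$ and $h^+$, met in this order when turning around its vertex. We call them \emph{flags}. Join $h^+$ to $\pi(h)^-$ by a line of a new color $0$. For each edge $e=\{h,k\}$ and each $c\ge1$, draw two lines of color $c$:
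\[
\begin{array}{ll}
h^-h^+\text{ and }k^-k^+ &\text{if }c\notin\mathcal C(e)\;,\\
h^-k^+\text{ and }h^+k^- &\text{if }c\in\mathcal C(e),\ \tau^c(e)=0\;,\\
h^-k^-\text{ and }h^+k^+ &\text{if }c\in\mathcal C(e),\ \tau^c(e)=1\;.
\end{array}
\]
The four flags of $e$ now form a colored graph $q\in\Q$, the \emph{type} of $e$. Altogether we obtain a \emph{flag graph}: a collection of four-node colored graphs, called \emph{blocks}, with a perfect matching of color $0$ on all their nodes. Isomorphisms of flag graphs preserve the blocks and the colored lines.

Conversely, in any flag graph take the lines of color $1$ as halfedges, the blocks as edges, and the cycles of alternating colors $0$ and $1$ as vertices. Directing these cycles names the flags $h^\pm$, and so determines $\pi$ and the twists. Changing the direction of a cycle reverses the vertex. Hence multi-ribbon graphs with $E>0$, up to equivalence, are the same as flag graphs, and we identify the two. By construction:
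\begin{itemize}
\item the faces of color $c$ are the cycles of alternating colors $0$ and $c$;
\item $\G$ is connected if and only if the lines of color $0$ connect all the blocks;
\item the $C$ components left after deleting the $\varrho$-edges are the connected components formed by the lines of colors $0,\dots,D$. We simply call them \emph{components}.
\end{itemize}

\paragraph{Roots.}
A root is a halfedge together with an orientation of its vertex, that is, a flag. As in \cite[Appendix~B]{GK}, a rooted connected graph has an arbitrary first root $r_1$, and each further component is rooted at the halfedge through which a spanning tree of $\varrho$-edges enters it.

We make the choice of this tree explicit. Suppose that $k<C$ components have roots $r_1,\dots,r_k$. Select in these components a flag $s_k$ on a $\varrho$-edge whose other halfedge lies in a new component. Then $r_{k+1}$ is either of the two flags of this other halfedge. The selection of $s_k$ is arbitrary, but is made once and for all for each isomorphism class of $(\G,r_1,\dots,r_k)$. This is unambiguous by (a). A \emph{connected rooted graph} $[\G]$ is an isomorphism class of such tuples $(\G,r_1,\dots,r_C)$.

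\section{Tensor Models}\label{sec:proof}

\subsection{Dyson--Schwinger Equation}

Let $\partial_B$ be the left derivative with respect to $T^B$. Since $\partial_B(\frac12T^Ag_{AA'}T^{A'})=g_{BA}T^A$, Gaussian integration by parts reads $\ev{T^AP}_0=g^{AB}\ev{\partial_BP}_0$ for a polynomial $P$, for both values of $\epsilon$. When the components commute and $g$ is indefinite, this rule and $\ev{1}_0=1$ define the formal Gaussian integral. Applying the rule order by order to $e^{-U}P$ gives:
\begin{equation}\label{eq:ibp}
\ev{T^AP}=g^{AB}\ev{\partial_BP-(\partial_BU)P}\;.
\end{equation}

For distinct nodes $x,y$ of $\cB$, let $\cB/xy$ be the graph obtained by deleting $x$, $y$ and the lines between them, and joining the loose lines of equal color. Let $n_{xy}$ be the product of the $n_c$ over the colors of the lines between $x$ and $y$.

\begin{lem}\label{lem:contract}
Write $I_\cB$ as in \eqref{eq:inv}, with $w_0$ starting with $xy$. Replacing $T^{A^x}T^{A^y}$ by $g^{A^xA^y}$ gives $n_{xy}\,I_{\cB/xy}$.
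\end{lem}

\begin{proof}
We can choose each $w_c$ so that it contains either the line $(x,y)$ or two consecutive lines $(u,x)(y,v)$. Then $xy$ appears as a pair of adjacent letters in all the words $w_0,\dots,w_D$. Erasing this pair leaves words for $\cB/xy$. Their relative signs are unchanged, since moving an adjacent pair to the front of a word is an even permutation. In the two cases, the sum over the indices of color $c$ at $x$ and $y$ is:
\[
g^c_{ab}\,(g^c)^{ab}=(-1)^{|c|}N_c=n_c\;,\qquad\text{respectively}\qquad
g^c_{a^u_ca}\,(g^c)^{ab}\,g^c_{ba^v_c}=g^c_{a^u_ca^v_c}\;.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:DSE}
For any node $x$ of a colored graph $\cB$, and any choice of a node $y_q$ in each $q\in\Q$:
\begin{equation}\label{eq:DSE}
\ev{I_\cB}=\sum_{y\in\cB,\ y\ne x}n_{xy}\ev{I_{\cB/xy}}-\sum_{q\in\Q}\lambda_q\ev{I_{(\cB\sqcup q)/xy_q}}\;.
\end{equation}
\end{prop}

\begin{proof}
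Put $x$ first in $w_0$ and apply \eqref{eq:ibp} to $T^{A^x}$. In $\partial_BP$, the derivative picks up a factor $\epsilon$ for each tensor it passes before acting on $T^{A^y}$. This is exactly the factor by which $K_\cB$ changes when $y$ is moved to second place in $w_0$. By Lemma~\ref{lem:contract}, this term is therefore $n_{xy}I_{\cB/xy}$.

The term $(\partial_BI_q)P$ is the same computation for $\cB\sqcup q$, with the four nodes of $q$ placed directly after $x$ and with $y$ running over these nodes. Placing them there is an even permutation, and no line joins $x$ to $y$. Hence:
\begin{equation}\label{eq:DSEgen}
\ev{I_\cB}=\sum_{y\in\cB,\ y\ne x}n_{xy}\ev{I_{\cB/xy}}-\sum_{q\in\Q}\frac{\lambda_q}{4}\sum_{y\in q}\ev{I_{(\cB\sqcup q)/xy}}\;.
\end{equation}
By (b), the four terms of the last sum are equal.
\end{proof}

From here on the parities enter only through the numbers $n_c$.

\subsection{Perturbative Expansion}

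A \emph{framing} of a flag graph is a choice, in each block of type $\varrho$, of one of the two perfect matchings that join its two halves. We regard these matchings as lines of an extra color, which carries no tensor index. Every block of a framed graph is connected.

Fix a \emph{model} of each $q\in\Q$ on the nodes $1,2,3,4$, with the model of $\varrho$ framed. By (a) and (b) we have:
\begin{itemize}
\item[(c)] For each flag $y$ in a block of type $q$ of a framed graph, exactly one isomorphism from the model of $q$ to this block sends $1$ to $y$.
\end{itemize}

\paragraph{Amplitudes.}
We write $W=\prod_q(-\lambda_q)^{E_q}\prod_cn_c^{F_c}$, so that $\A=2^{E_\varrho}W$.

\begin{prop}\label{prop:framed}
We have:
\begin{equation}\label{eq:framed}
-\sum_{q\in\Q}\lambda_q\ev{I_q}=\sum_{\Gamma}W(\Gamma)\;,
\end{equation}
where $\Gamma$ runs over the isomorphism classes of connected framed flag graphs with one marked flag $r_1$.
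\end{prop}

\begin{proof}
A \emph{state} $X$ is a sequence of copies of the models, with the nodes numbered consecutively, and a partial matching of color $0$. Its weight $W(X)$ is defined as above, with $E_q$ counting blocks and $F_c$ counting the closed cycles of colors $0$ and $c$. Its \emph{boundary} $\partial X$ is the colored graph on the unmatched nodes in which a line of color $c$ joins the two ends of each maximal open path of colors $0$ and $c$.

If $X$ has unmatched nodes, let $x$ be the smallest one. A \emph{move} adds a line of color $0$ from $x$ to a node $y$, which is:
\begin{itemize}
\item[(i)] another unmatched node of $X$, or
\item[(ii)] the first node of a new copy of a model, appended to the sequence.
\end{itemize}
Appending a block adds it to the boundary. Adding the line $xy$ then contracts the boundary at $x,y$, and closes a cycle of colors $0$ and $c$ precisely when $x$ and $y$ were joined by a boundary line of color $c$. So Eq.~\eqref{eq:DSE} for $\cB=\partial X$ says:
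\[
W(X)\ev{I_{\partial X}}=\sum_{\text{moves }X\to X'}W(X')\ev{I_{\partial X'}}\;.
\]
The left-hand side of \eqref{eq:framed} is the sum of $W(X)\ev{I_{\partial X}}$ over the states with one block and no line of color $0$. Starting from these, we iterate, and stop at states without unmatched nodes, for which $I_{\partial X}=1$. A state reached in $k$ moves has at least $k/2$ blocks, so the iteration ends at each order in the couplings. The result is the sum of $W$ over all terminating sequences of moves. Each sequence produces a connected framed flag graph, in which we mark the node $1$.

It remains to see that each $\Gamma$ is produced exactly once. We construct a sequence together with an isomorphism from its result to $\Gamma$, and check that there is exactly one way to proceed at each step. The first block must be that of $r_1$, and (c) gives its unique identification with the model. At each later step, follow the line of color $0$ of $\Gamma$ from $x$ to its other end $y$. If $y$ is in a block already identified, then $y$ is still unmatched and move (i) is forced. Otherwise move (ii) is forced, with the type of the block of $y$, and (c) gives the unique identification of this block. When no unmatched node is left, no line of color $0$ leaves the identified blocks. As $\Gamma$ is connected, they exhaust it.
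\end{proof}

\paragraph{Combinatorial weights.}
A framing determines the remaining roots from $r_1$: having found $r_1,\dots,r_k$, let $r_{k+1}$ be the flag that the framing matches with $s_k$. Forgetting the framing then sends $\Gamma$ to a connected rooted graph $[\G]$ with the same $W$.

A framing of $\G$ gives the roots $r_1,\dots,r_C$ if and only if it matches $s_k$ with $r_{k+1}$ for all $k<C$. This fixes it on $C-1$ distinct $\varrho$-edges and leaves two choices on each of the others. The resulting $2^{E_\varrho-C+1}$ framed graphs are pairwise non-isomorphic. Indeed, an isomorphism between two of them fixes $r_1$, hence successively every $s_k$ and $r_{k+1}$, hence every flag by (a). Since $2^{E_\varrho-C+1}W=\A/2^{C-1}$, Eq.~\eqref{eq:framed} becomes:
\begin{equation}\label{eq:rooted}
-\sum_{q\in\Q}\lambda_q\ev{I_q}=\sum_{\substack{[\G]\ \mathrm{connected,\ rooted}\\ E(\G)>0}}\frac{\A(\G)}{2^{C(\G)-1}}\;.
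\end{equation}

\paragraph{The two-point function and the free energy.}
Apply \eqref{eq:DSE} to the graph $\cB$ with two nodes. Then $\cB/xy$ is empty and $(\cB\sqcup q)/xy_q$ is isomorphic to $q$, so:
\begin{equation}\label{eq:G2}
G_2=\prod_{c=1}^Dn_c-\sum_{q\in\Q}\lambda_q\ev{I_q}\;.
\end{equation}
The first term is the contribution of the graph without edges, and \eqref{eq:rooted} gives all the others. Finally, differentiating $Z=\ev{e^{-U}}_0$ gives:
\begin{equation}\label{eq:lnZ}
4\sum_{q\in\Q}\lambda_q\,\partial_{\lambda_q}\ln Z=-\sum_{q\in\Q}\lambda_q\ev{I_q}\;.
\end{equation}
The operator on the left multiplies a monomial of degree $E$ by $4E$, and $\ln Z$ has no constant term. Therefore $\ln Z$ is obtained by dividing each term of \eqref{eq:rooted} by $4E(\G)$. This completes the proof of Theorem~\ref{thm:main}.

\appendix
\section{Symmetry Factors}\label{ap:sym}

One may prefer to keep only the first root and avoid the spanning tree. The group $\Aut(\G,r_1)$ of automorphisms of the flag graph that fix $r_1$ acts on the $2^{E_\varrho}$ framings. The action is free by (a), and its orbits are the classes $\Gamma$ lying over $(\G,r_1)$. Hence \eqref{eq:framed} also gives:
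\[
-\sum_{q\in\Q}\lambda_q\ev{I_q}=\sum_{[\G,r_1]\ \mathrm{connected}}\frac{\A(\G)}{|\Aut(\G,r_1)|}\;,
\]
and $G_2$ and $\ln Z$ follow from \eqref{eq:G2} and \eqref{eq:lnZ} as before.

The order of this group can be smaller than $2^{C-1}$, so the further roots introduced in \cite[Appendix~B]{GK} are needed for the weights of Theorem~\ref{thm:main}. For example, take a star with two $\varrho$-edges and one edge of another type, and put $r_1$ at the leaf of a $\varrho$-edge. Here $C=3$. The only nontrivial automorphism exchanges the two flags at the leaf of the other $\varrho$-edge, so the graph contributes $\A/2$. In Theorem~\ref{thm:main} it appears twice, once for each orientation of its central vertex, and each copy contributes $\A/4$.

\end{document}
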